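\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\Pj}{\mathscr P}
\newcommand{\MH}{\mathcal{MH}}
\newcommand{\T}{\mathcal T}
\newcommand{\Sub}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wE}{\widetilde E}
\newcommand{\wB}{\widetilde B}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\wal}{\widetilde\alpha}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
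\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quantum cluster characters via triangular matrices]
{Quantum cluster characters of Hall algebras\\ via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Hall algebra of morphisms between projective representations of a
finite acyclic valued quiver. We give a short proof of the theorem of Fu, Peng and
Zhang that the quantum cluster character is a homomorphism from this algebra to a
quantum torus. The proof counts the submodules containing the image of a
$2\times2$ triangular matrix, and it uses neither Green's formula nor generators
and relations. As an application of the same count, we obtain the bialgebra
structure of this Hall algebra, and with it Green's formula.
\end{abstract}

\maketitle

\section{Introduction}

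Ringel \cite{R} discovered that counting extensions between representations of a
Dynkin quiver over a finite field produces the positive part of a quantum group.
Green \cite{G} extended this to all hereditary algebras by equipping their Hall
algebras with a comultiplication. Its compatibility with the multiplication is
the identity now known as Green's formula.

The cluster algebras of Fomin and Zelevinsky \cite{FZ} and their quantum
analogues \cite{BZ} are also governed by quiver representations. In the acyclic
case, their cluster variables are generating functions of quiver Grassmannians
\cite{CC,Qin,Ru}, and Caldero and Keller \cite{CK} observed that such functions
multiply much like the basis elements of a dual Hall algebra. For the quantum
cluster characters of modules, this was made precise by Ding and Xu \cite{DX},
Fei \cite{Fei}, and Berenstein and Rupel \cite{BR}, all of whom rely on Green's
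formula. Recently, Shen, Xiao and Xu \cite{SXX} derived the resulting
homomorphism for ordinary quivers from Lusztig's restriction formula for sheaves.

To reach the initial cluster variables as well, Ding, Xu and Zhang \cite{DXZ}
passed to the localized Hall algebra $\MH(\A)$ of morphisms between projective
modules. They mapped a twist of it to a quantum torus by matching its defining
relations with cluster multiplication formulas. Fu, Peng and Zhang \cite{FPZ}
constructed this map, for valued quivers, as a composite
$\Psi=\mu\circ(\int\otimes\int)\circ\Delta$. Their main theorem
\cite[Theorem 6.6]{FPZ} says that $\Psi$ is an algebra homomorphism and that its
values are given by the quantum Caldero--Chapoton formula. The proof starts from
the presentation of $\MH(\A)$ in \cite{DXZ}. It treats one relation by Green's
formula and another by identities among Hall numbers, and then passes through two
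twisted tensor algebras. The method was carried further in \cite{CDZ}; see also
\cite{FuZ}.

Our purpose is to prove this theorem directly, with no additional hypothesis
(Theorem \ref{main}). The idea is to keep a morphism $f$ as it is, rather than
split it into a module and a shifted projective. The product of $f$ and $g$ is
then the average, over all $h$, of the matrices
\[
\begin{pmatrix}f&0\\ h&g\end{pmatrix},
\]
and $\Psi(f)$ is a sum over the submodules containing the image of $f$. A
submodule of a direct sum is described by the graph of a homomorphism $\varphi$,
and it contains the image of the above matrix when $h$ satisfies one linear
equation. All modules involved as sources are projective, so counting $\varphi$
and $h$ is immediate. This count and one identity between monomials in the
quantum torus make up the proof. No result on Hall algebras is used beyond their
construction.

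The ingredients have precedents. Sorting the submodules of an extension by their
intersection with the subobject and their image in the quotient goes back, in
cluster theory, to \cite{CC,CK}. It is developed in \cite{CEFR,CXX,SXX}, where a
pair of submodules lifts when a certain $\Ext$-class vanishes. For two modules,
our Lemma \ref{count} is a form of that known count. The description of
extensions of complexes of projectives by triangular matrices is standard (cf.\
\cite{Bri}), and Lemma \ref{mono} repackages matrix identities from
\cite[Sections 5 and 6]{FPZ}. What we add is to perform the count inside the
projective modules. There no $\Ext$-class appears, and all objects $M\oplus P[1]$
are handled at once.

Section 2 contains the definitions, and Section 3 the proof of the main theorem.
The rest of the paper is not needed for that proof. In Section 4 we show that the
same count makes each factor of $\Psi$ a homomorphism. The appendix treats the
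version for derived Hall algebras.

Throughout, $k=\mathbb F_q$ and $v=\sqrt q$. Hall algebras, tori and tensor
products are over $\ZZ[v,v^{-1}]$. We write $\A$ for the category of finite
dimensional modules over a finite dimensional hereditary $k$-algebra with $n$
simple modules, and $\Pj$ for its subcategory of projectives. The class of $M$ in
$K(\A)=\ZZ^n$, that is, its dimension vector, is a column denoted by $\hat M$ or
$\mathbf m$. The Euler form is $\lr{M,N}=\dim_k\Hom(M,N)-\dim_k\Ext^1(M,N)$, and
$(a,b)=\lr{a,b}+\lr{b,a}$. Recall that submodules of projectives are projective,
and that $|\Hom(P,M)|=q^{\lr{P,M}}$ for $P\in\Pj$.

\section{Preliminaries}

\subsection{Hall algebras of morphisms}
Let $C_2(\Pj)$ be the exact category of morphisms between objects of $\Pj$. The
letters
\[
f\colon M_{-1}\to M_0\qquad\text{and}\qquad g\colon N_{-1}\to N_0
\]
always stand for two of its objects. The twisted Hall algebra of $C_2(\Pj)$ has
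the isomorphism classes $[f]$ as a basis. Writing $l_\xi$ for the middle term of
an extension $\xi$, and $\lr{f,g}=\dim_k\Hom(f,g)-\dim_k\Ext^1(f,g)$, its product
is
\[
[f]\ast[g]=\frac{q^{\lr{f,g}}}{|\Hom(f,g)|}\sum_{\xi\in\Ext^1(f,g)}[l_\xi]
=\frac1{|\Ext^1(f,g)|}\sum_{\xi\in\Ext^1(f,g)}[l_\xi].
\]
For $h\in\Hom(M_{-1},N_0)$, put
\[
f\oplus_hg:=\begin{pmatrix}f&0\\ h&g\end{pmatrix}\colon
M_{-1}\oplus N_{-1}\longrightarrow M_0\oplus N_0 .
\]

\begin{lemma}\label{average}
The product $[f]\ast[g]$ is the average of $[f\oplus_hg]$ over
$h\in\Hom(M_{-1},N_0)$.
\end{lemma}

\begin{proof}
An extension of $f$ by $g$ splits in each degree, so it is equivalent to
$0\to g\to f\oplus_hg\to f\to0$ for some $h$. An equivalence between two such
sequences is a pair of unitriangular matrices. Hence $h$ and $h'$ give the same
class if and only if $h-h'=gs-tf$ for some $s\colon M_{-1}\to N_{-1}$ and
$t\colon M_0\to N_0$. Thus the classes are the cosets of a subspace, and each
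occurs equally often.
\end{proof}

For $P\in\Pj$, let $K_P=(P\xrightarrow{1}P)$ and $Z_P=(P\to0)$. If $f$ or $g$ is
$K_P$, the subspace above is the whole space. So
$[K_P]\ast[f]=[K_P\oplus f]=[f]\ast[K_P]$. The algebra $\MH(\A)$ of \cite{DXZ} is
obtained by inverting all $[K_P]$. It contains the central elements
$K_\alpha=[K_P]\ast[K_{P'}]^{-1}$, where $\alpha=\hat P-\hat P'\in\ZZ^n$. If
$C_M=(\Omega_M\to P_M)$ is a minimal projective resolution of $M\in\A$, one sets
\[
\X_{M\oplus P[1]}=K_{-\hat P_M}\ast[C_M\oplus Z_P].
\]

Since $\im f$ is projective, $f$ is the direct sum of $Z_{\Ker f}$ and a
projective resolution of $\Coker f$. Therefore $f\cong K_R\oplus C_M\oplus Z_P$,
where $M=\Coker f$, $P=\Ker f$, and $R$ is determined by $M_0\cong R\oplus P_M$.
It follows that the elements $K_\alpha\ast\X_{M\oplus P[1]}$ form a basis of
$\MH(\A)$, and that
\begin{equation}\label{Xf}
\X_f:=K_{-\hat M_0}\ast[f]=\X_{\Coker f\oplus(\Ker f)[1]}.
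\end{equation}
In this notation, Lemma \ref{average} reads
\begin{equation}\label{product}
\X_f\ast\X_g=\frac1{|\Hom(M_{-1},N_0)|}\sum_{h\in\Hom(M_{-1},N_0)}\X_{f\oplus_hg}.
\end{equation}

\subsection{Compatible pairs}
We adopt the setting of \cite[Sections 5 and 6]{FPZ}. Let $Q$ be an acyclic
valued quiver on the vertices $1,\dots,n$, contained as a full subquiver in a
valued quiver $\wQ$ on $1,\dots,2n$. Let $\A$ be the module category of the
$k$-species of $Q$. Denote by $S_i$ the simple modules of the species of $\wQ$,
and put $d_i=\dim_k\End(S_i)$ and $D=\diag(d_1,\dots,d_n)$. Define $2n\times n$
matrices by
\begin{equation}\label{matrices}
\begin{aligned}
\wE_{ij}&=\delta_{ij}-d_i^{-1}\dim_k\Ext^1(S_i,S_j),\\
\wE'_{ij}&=\delta_{ij}-d_i^{-1}\dim_k\Ext^1(S_j,S_i),
\end{aligned}
\qquad\qquad \wB=\wE'-\wE .
\end{equation}
Let $E$ and $E'$ be the upper $n\times n$ blocks of $\wE$ and $\wE'$. Evaluation
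on simple modules gives $\lr{a,b}=a^{\tr}DEb=(E'a)^{\tr}Db$. For
$\alpha\in\ZZ^n$, put $\wal=\binom0\alpha\in\ZZ^{2n}$.

Fix a skew-symmetric integral matrix $\Lambda$ with $\Lambda(-\wB)=\binom D0$,
and write $\Lambda(x,y)=x^{\tr}\Lambda y$. For $\alpha,a,b,c\in\ZZ^n$ we then
have
\begin{equation}\label{pairing}
\Lambda(\wal-\wE a-\wE'b,\ \wB c)=(Ea+E'b)^{\tr}Dc=\lr{c,a}+\lr{b,c}.
\end{equation}

The quantum torus $\T_\Lambda$ has the basis $X^x$, $x\in\ZZ^{2n}$, and the
product $X^x\star X^y=v^{\Lambda(x,y)}X^{x+y}$. By \eqref{product}, the algebra
$\MH(\A)$ is graded by
\[
\deg(K_\alpha\ast\X_f)=\wE'(\hat M_0-\hat M_{-1})-\wal .
\]
The algebra $\MH_\Lambda(\A)$ is the same module, with the product
$x\star y=v^{\Lambda(\deg x,\deg y)}x\ast y$ for homogeneous $x$ and $y$.

\subsection{The map $\Psi$}
Let $\T$ be the group algebra of $\ZZ^{2n}$. The linear maps
\[
\MH(\A)\xrightarrow{\ \Delta\ }\MH(\A)\otimes\MH(\A)
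\xrightarrow{\ \int\otimes\int\ }\T\otimes\T\xrightarrow{\ \mu\ }\T_\Lambda
\]
of \cite{FPZ} are defined by
\begin{align*}
\Delta(K_\alpha\ast\X_{M\oplus P[1]})
&=\sum_{N\subseteq M}q^{\lr{\hat M-\hat N,\hat N-\hat P}}\,
\X_{M/N}\otimes(K_\alpha\ast\X_{N\oplus P[1]}),\\
\textstyle\int(K_\alpha\ast\X_{M\oplus P[1]})&=X^{\binom{\hat M-\hat P}{\alpha}},\\
\mu\bigl(X^{\binom a\alpha}\otimes X^{\binom b\beta}\bigr)
&=v^{-(a,b)-\lr{a,b}}X^{\wal+\widetilde\beta-\wE a-\wE'b},
\end{align*}
where $N$ runs over all submodules of $M$. Their composite is denoted by $\Psi$.

\section{A homomorphism to the quantum torus}

Let $\Sub(f)$ be the set of submodules $U$ with $\im f\subseteq U\subseteq M_0$.
For $U\in\Sub(f)$, put
\[
a_U=\hat M_0-\hat U,\qquad b_U=\hat U-\hat M_{-1}.
\]
We use the same notation for any other object of $C_2(\Pj)$. A submodule
$W\subseteq M_0\oplus N_0$ has \emph{type} $(U,V)$ if its projection to $M_0$ is
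$U$ and $W\cap N_0=V$. In that case $\hat W=\hat U+\hat V$. Let $\F(U,V)$ be the
set of pairs $(h,W)$ such that $h\in\Hom(M_{-1},N_0)$ and $W\in\Sub(f\oplus_hg)$
has type $(U,V)$.

\begin{lemma}\label{count}
The set $\F(U,V)$ is empty unless $U\in\Sub(f)$ and $V\in\Sub(g)$. For such $U$
and $V$,
\[
|\F(U,V)|=q^{\lr{b_U,a_V}}\,|\Hom(M_{-1},N_0)|.
\]
\end{lemma}

\begin{proof}
Let $\pi\colon N_0\to N_0/V$ be the projection. If $W$ has type $(U,V)$, then
$W/V\subseteq U\oplus(N_0/V)$ projects isomorphically onto $U$, so it is a graph.
Hence the submodules of type $(U,V)$ are
\[
W_\varphi=\{(x,y)\in U\oplus N_0\mid \pi y=\varphi x\},
\]
one for each $\varphi\in\Hom(U,N_0/V)$. The image of $f\oplus_hg$ is spanned by
the elements $(fx,hx)$ and $(0,gy)$. It lies in $W_\varphi$ exactly when
\[
\im f\subseteq U,\qquad \im g\subseteq V,\qquad \pi h=\varphi f .
\]
Assume the two inclusions. As $U\subseteq M_0$ is projective, there are
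$q^{\lr{U,N_0/V}}$ choices of $\varphi$. As $M_{-1}$ is projective, the linear
map $h\mapsto\pi h$ is onto $\Hom(M_{-1},N_0/V)$. So for each $\varphi$, the
equation holds for the fraction $q^{-\lr{M_{-1},N_0/V}}$ of all $h$. The product
of these two powers of $q$ is $q^{\lr{b_U,a_V}}$.
\end{proof}

The same power of $q$ appears in the quantum torus. For $\alpha,a,b\in\ZZ^n$, set
\[
Y(\alpha,a,b)=v^{-\lr{b,a}}X^{\wal-\wE a-\wE'b}\in\T_\Lambda .
\]

\begin{lemma}\label{mono}
Let $\alpha_i,a_i,b_i\in\ZZ^n$ and $\gamma_i=\wE'(a_i+b_i)-\wal_i$ for $i=1,2$.
Then
\[
Y(\alpha_1,a_1,b_1)\star Y(\alpha_2,a_2,b_2)
=v^{\Lambda(\gamma_1,\gamma_2)}q^{\lr{b_1,a_2}}\,
Y(\alpha_1+\alpha_2,a_1+a_2,b_1+b_2).
\]
\end{lemma}

\begin{proof}
The exponent of $X$ in the $i$-th factor is $x_i=\wB a_i-\gamma_i$. By
skew-symmetry and \eqref{pairing},
\begin{align*}
\Lambda(x_1,x_2)-\Lambda(\gamma_1,\gamma_2)
&=\Lambda(x_1,\wB a_2)+\Lambda(\gamma_2,\wB a_1)\\
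&=\lr{a_2,a_1}+\lr{b_1,a_2}-\lr{a_2+b_2,a_1}\\
&=\lr{b_1,a_2}-\lr{b_2,a_1}.
\end{align*}
Subtracting $\lr{b_1,a_1}+\lr{b_2,a_2}$ leaves
$2\lr{b_1,a_2}-\lr{b_1+b_2,a_1+a_2}$, as required.
\end{proof}

Write $\Gr_{\mathbf e}M$ for the set of submodules of $M$ with dimension vector
$\mathbf e$. We can now prove \cite[Theorem 6.6]{FPZ}.

\begin{theorem}\label{main}
The composite $\Psi=\mu\circ(\int\otimes\int)\circ\Delta$ is an algebra
homomorphism from $(\MH_\Lambda(\A),\star)$ to $(\T_\Lambda,\star)$. For all
$\alpha\in\ZZ^n$, $M\in\A$ and $P\in\Pj$, it satisfies $\Psi(K_\alpha)=X^{\wal}$
and
\[
\Psi(\X_{M\oplus P[1]})=\sum_{\mathbf e}
v^{\lr{\mathbf p-\mathbf e,\mathbf m-\mathbf e}}\,|\Gr_{\mathbf e}M|\,
X^{\wE'(\mathbf p-\mathbf e)-\wE(\mathbf m-\mathbf e)}.
\]
\end{theorem}

\begin{proof}
Since $q^{\lr{a,b}}v^{-(a,b)-\lr{a,b}}=v^{-\lr{b,a}}$, the definitions give
\[
\Psi(K_\alpha\ast\X_{M\oplus P[1]})
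=\sum_{N\subseteq M}Y(\alpha,\hat M-\hat N,\hat N-\hat P).
\]
This proves both formulas, and $\Psi(1)=1$. For $M=\Coker f$ and $P=\Ker f$, the
submodules of $M$ are the $N=U/\im f$ with $U\in\Sub(f)$, and then
$\hat M-\hat N=a_U$ and $\hat N-\hat P=b_U$. So by \eqref{Xf},
\begin{equation}\label{Psif}
\Psi(K_\alpha\ast\X_f)=\sum_{U\in\Sub(f)}Y(\alpha,a_U,b_U).
\end{equation}

Take basis elements $x=K_\alpha\ast\X_f$ and $y=K_\beta\ast\X_g$, and put
$\lambda=\Lambda(\deg x,\deg y)$. If $W\in\Sub(f\oplus_hg)$ has type $(U,V)$,
then $a_W=a_U+a_V$ and $b_W=b_U+b_V$. Also $\wE'(a_U+b_U)-\wal=\deg x$ for every
$U\in\Sub(f)$, and likewise for $y$. Applying in turn \eqref{product} with
\eqref{Psif}, Lemma \ref{count} and Lemma \ref{mono}, we find
\begin{align*}
\Psi(x\star y)
&=\frac{v^\lambda}{|\Hom(M_{-1},N_0)|}\sum_h\ \sum_{W\in\Sub(f\oplus_hg)}
Y(\alpha+\beta,a_W,b_W)\\
&=\sum_{U\in\Sub(f),\,V\in\Sub(g)}v^\lambda q^{\lr{b_U,a_V}}\,
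Y(\alpha+\beta,a_U+a_V,b_U+b_V)\\
&=\sum_{U\in\Sub(f),\,V\in\Sub(g)}Y(\alpha,a_U,b_U)\star Y(\beta,a_V,b_V)\\
&=\Psi(x)\star\Psi(y).\qedhere
\end{align*}
\end{proof}

The multiplication formulas of \cite{DX,Fei,DXZ,FPZ} follow by specializing $f$
and $g$. Put $X_{M\oplus P[1]}=\Psi(\X_{M\oplus P[1]})$.

\begin{corollary}
For $M,N\in\A$ and $P\in\Pj$, with $L_\xi$ the middle term of $\xi$,
\begin{align*}
X_M\star X_N&=\frac{v^{\Lambda(\wE'\mathbf m,\wE'\mathbf n)}}{|\Ext^1(M,N)|}
\sum_{\xi\in\Ext^1(M,N)}X_{L_\xi},\\
X_{P[1]}\star X_M&=\frac{v^{-\Lambda(\wE'\mathbf p,\wE'\mathbf m)}}{|\Hom(P,M)|}
\sum_{u\in\Hom(P,M)}X_{\Coker u\oplus(\Ker u)[1]}.
\end{align*}
\end{corollary}

\begin{proof}
Let $\bar h\colon M_{-1}\to\Coker g$ be induced by $h$. The linear map
$h\mapsto\bar h$ is onto $\Hom(M_{-1},\Coker g)$. The morphism $C_M\oplus_hC_N$
is injective, and its cokernel is the pushout of $\Omega_M\to P_M$ along
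$-\bar h$. As $\Hom(\Omega_M,N)\to\Ext^1(M,N)$ is linear and onto,
\eqref{product} gives
\begin{equation}\label{modules}
\X_M\ast\X_N=\frac1{|\Ext^1(M,N)|}\sum_{\xi\in\Ext^1(M,N)}\X_{L_\xi}.
\end{equation}
Similarly, $Z_P\oplus_hC_M$ has the same kernel and cokernel as
$\bar h\colon P\to M$, so $\X_{P[1]}\ast\X_M$ is the average of
$\X_{\Coker u\oplus(\Ker u)[1]}$. Now apply Theorem \ref{main}.
\end{proof}

\section{Factorization of the homomorphism}

It is also shown in \cite{FPZ} that the three factors of $\Psi$ are homomorphisms
for suitable products. We deduce this from Lemmas \ref{count} and \ref{mono} as
well.

Give $K_\alpha\ast\X_f$ the \emph{weight} $\hat M_0-\hat M_{-1}$. Give
$X^{\binom a\alpha}\in\T$ the weight $a$ and the degree $\wE'a-\wal$, and write
$\ast$ for the product of $\T$. For homogeneous $x_i,y_i$ of weights $a_i,b_i$,
the products of \cite{FPZ} on $\MH(\A)\otimes\MH(\A)$ and on $\T\otimes\T$ are
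\[
(x_1\otimes y_1)\ast(x_2\otimes y_2)
=q^{(b_1,a_2)+\lr{a_1,b_2}}\,(x_1\ast x_2)\otimes(y_1\ast y_2)
\]
and $z\star z'=v^{\Lambda(\deg z,\deg z')}z\ast z'$, where
$\deg(x\otimes y)=\deg x+\deg y$. Note that
\begin{equation}\label{twist}
\lr{a_1+a_2,b_1+b_2}+\lr{b_1,a_2}
=\lr{a_1,b_1}+\lr{a_2,b_2}+(b_1,a_2)+\lr{a_1,b_2}.
\end{equation}

\begin{proposition}\label{Delta}
For all $x,y\in\MH(\A)$, we have $\Delta(x\ast y)=\Delta(x)\ast\Delta(y)$.
\end{proposition}

\begin{proof}
Since $\Delta(K_\alpha\ast x)=(1\otimes K_\alpha)\ast\Delta(x)$ and
$1\otimes K_\alpha$ is central, we may take $x=\X_f$ and $y=\X_g$. Each
$U\in\Sub(f)$ gives a factorization
$M_{-1}\xrightarrow{f_U}U\xrightarrow{i_U}M_0$ of $f$ in $\Pj$, and by
\eqref{Xf},
\[
\Delta(\X_f)=\sum_{U\in\Sub(f)}q^{\lr{a_U,b_U}}\,\X_{i_U}\otimes\X_{f_U}.
\]

Fix $U\in\Sub(f)$ and $V\in\Sub(g)$. For $s\in\Hom(U,N_0)$ and
$t\in\Hom(M_{-1},V)$,
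\[
\begin{pmatrix}i_U&0\\ s&i_V\end{pmatrix}
\begin{pmatrix}f_U&0\\ t&g_V\end{pmatrix}
=\begin{pmatrix}f&0\\ h&g\end{pmatrix},\qquad\text{where } h=sf_U+i_Vt .
\]
The first matrix is injective with image $W=W_{\pi s}$, in the notation of the
proof of Lemma \ref{count}. So $(h,W)\in\F(U,V)$, and the two factors are
isomorphic to $i_W$ and $(f\oplus_hg)_W$. The pairs $(s,t)$ leading to a given
$(h,W_\varphi)\in\F(U,V)$ correspond to the lifts $s$ of $\varphi$: the map
$h-sf_U$ lands in $V$ because $\pi h=\varphi f$, and it determines $t$. As $U$ is
projective, there are always $|\Hom(U,V)|$ such lifts.

Hence the average of $\X_{i_W}\otimes\X_{(f\oplus_hg)_W}$ over $\F(U,V)$ equals
the average of $\X_{i_U\oplus_si_V}\otimes\X_{f_U\oplus_tg_V}$ over all $(s,t)$.
By \eqref{product}, the latter is
$(\X_{i_U}\ast\X_{i_V})\otimes(\X_{f_U}\ast\X_{g_V})$. Now \eqref{product} and
Lemma \ref{count} give
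\[
\Delta(\X_f\ast\X_g)=\sum_{U,V}q^{\lr{a_U+a_V,b_U+b_V}+\lr{b_U,a_V}}\,
(\X_{i_U}\ast\X_{i_V})\otimes(\X_{f_U}\ast\X_{g_V}),
\]
which is $\Delta(\X_f)\ast\Delta(\X_g)$ by \eqref{twist}.
\end{proof}

\begin{corollary}
The maps $\Delta$, $\int\otimes\int$ and $\mu$ are algebra homomorphisms for the
products $\star$.
\end{corollary}

\begin{proof}
The map $\Delta$ preserves degrees, so Proposition \ref{Delta} applies. The map
$\int$ preserves weights and degrees. It is multiplicative by \eqref{product},
because $\int\X_{f\oplus_hg}=\int\X_f\ast\int\X_g$ for every $h$. Finally,
\[
\mu\bigl(X^{\binom a\alpha}\otimes X^{\binom b\beta}\bigr)
=q^{-\lr{a,b}}Y(\alpha+\beta,a,b),
\]
so $\mu$ is multiplicative by Lemma \ref{mono} and \eqref{twist}.
\end{proof}

\begin{remark}
Proposition \ref{Delta} does not involve $\Lambda$, and it holds for every finite
dimensional hereditary $k$-algebra. By \eqref{modules}, the elements $\X_M$ span
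a copy of the twisted Hall algebra of $\A$. On this subalgebra the proposition is
Green's theorem \cite{G} in dual form, so we have proved Green's formula rather
than used it. The argument is close in spirit to Lusztig's computation of
restriction on spaces of quiver representations \cite[Section 4]{Lu} and to the
geometric proof in \cite{XXZ}. Other proofs, through the associativity of larger
Hall algebras, are given in \cite{LP,Zh}.
\end{remark}

\section{Appendix: The derived Hall subalgebra}

Let $\wQ$ now have any number $m\ge n$ of vertices, and let $\widetilde\A$ be the
module category of its species. Define $m\times m$ matrices $E(\wQ)$, $E'(\wQ)$
and $B(\wQ)$ by \eqref{matrices}. As in \cite[Section 8]{FPZ}, assume that
$\Lambda$ is a skew-symmetric integral matrix with
$-\Lambda B(\wQ)=\diag(d_1,\dots,d_m)$.

The twisted derived Hall algebra (cf.\ \cite{To}) has a basis $u_C$ indexed by
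the isomorphism classes in $D^b(\widetilde\A)$. In the normalization of
\cite{FPZ}, its product is
\begin{equation}\label{derived}
u_C\ast u_{C'}=\prod_{i>0}|\Hom(C,C'[i])|^{(-1)^i}
\sum_{\xi\colon C\to C'[1]}u_{\mathrm{cone}(\xi)[-1]}.
\end{equation}
Let $\mathcal{DH}^c_\Lambda(\widetilde\A)$ be the span of the $u_{M\oplus P[1]}$
with $M\in\widetilde\A$ and $P$ projective in $\widetilde\A$. Its product is
$x\star y=v^{\Lambda(\deg x,\deg y)}x\ast y$, where
$\deg u_{M\oplus P[1]}=E'(\wQ)(\mathbf m-\mathbf p)$.

\begin{theorem}
The formula
\[
\psi(u_{M\oplus P[1]})=\sum_{\mathbf e}
v^{\lr{\mathbf p-\mathbf e,\mathbf m-\mathbf e}}\,|\Gr_{\mathbf e}M|\,
X^{E'(\wQ)(\mathbf p-\mathbf e)-E(\wQ)(\mathbf m-\mathbf e)}
\]
defines an algebra homomorphism
$\psi\colon\mathcal{DH}^c_\Lambda(\widetilde\A)\to\T_\Lambda$.
\end{theorem}

\begin{proof}
View morphisms $f,g$ between projectives of $\widetilde\A$ as complexes in
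degrees $-1$ and $0$. Then $f\cong\Coker f\oplus(\Ker f)[1]$ in
$D^b(\widetilde\A)$, and $\Hom(f,g[i])=0$ for $i\geq2$. The chain maps
$f\to g[1]$ are the elements $h\in\Hom(M_{-1},N_0)$. They map linearly onto
$\Hom_{D^b(\widetilde\A)}(f,g[1])$, and
$\mathrm{cone}(h)[-1]\cong f\oplus_hg$. So by \eqref{derived}, the elements $u_f$
satisfy \eqref{product}. Identity \eqref{pairing} holds for the square matrices
with $\wal$ omitted, by the same computation, and hence so does Lemma \ref{mono}.
The proof of Theorem \ref{main}, from \eqref{Psif} on, now applies with
$\alpha=\beta=0$.
\end{proof}

\end{document}
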